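\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Source and attenuation recovery in SPECT from ballistic and single
scattering data, for attenuations of any size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the joint recovery of the source and the attenuation in planar SPECT
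from ballistic and once scattered photons, in the model of Courdurier, Monard,
Osses and Romero. Their theorems require a small attenuation, and their
nonlinear result is local and concerns a mollified model. We treat the original
model with no restriction on the size of the attenuation. First, for every
sufficiently smooth attenuation and an open dense set of sources, we prove that
the linearized problem is injective and stable. Then, for every attenuation that
is H\"older continuous of order greater than $1/2$, we prove that a generic
source gives global uniqueness for the nonlinear problem. For smoother
coefficients we also obtain global Lipschitz stability. Finally, we show that
genericity cannot be dropped, by constructing a curve of nonnegative pairs with
identical ballistic and scattering data.
\end{abstract}

\section{Introduction}

\subsection{Previous results}

In Single-Photon Emission Computed Tomography (SPECT) one images a radioactive
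source $f$ inside a body from the photons that leave it. The body has an
attenuation $a$, and the unscattered photons give the attenuated Radon transform
$R_af$. When $a$ is known, $f$ is recovered by the results of Arbuzov, Bukhgeim
and Kazantsev \cite{ABK} and of Novikov \cite{Novikov}.

Finding both $a$ and $f$ from $R_af$ is called the \emph{identification
problem}. It was studied for point sources in \cite{Nat81}, for constant
attenuation in \cite{Solmon}, and through range conditions in \cite{BJ}.
Stefanov \cite{Stefanov} proved generic local uniqueness and H\"older stability
for perturbations supported in a set that is non-trapping for a certain
Hamiltonian flow. He also showed that radial pairs are not determined. For
piecewise constant attenuations, Holman and Richardson \cite{HR1,HR2} obtained
uniqueness from the singularities of the data, under geometric or
non-cancellation conditions. Stability for coefficients that are constant on
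known discs was obtained recently in \cite{PGET}.

Courdurier, Monard, Osses and Romero \cite{CMOR} added the once scattered
photons to the data, assuming isotropic scattering proportional to $a$. Their
main theorem \cite[Theorem 4]{CMOR} says that the linearized problem is left
invertible if $f\ge0$ is nonzero and H\"older continuous of order greater than
$1/2$, and $\|a\|_{H^2}$ is small. They deduce local uniqueness near small
attenuations for a mollified version of the model, among perturbations whose
$L^2$ norm is controlled by that of their mollification
\cite[Theorem 5]{CMOR}. The model was developed numerically in \cite{Cueva}. We
know of no later uniqueness or non-uniqueness theorem for it.

\subsection{Our approach: an exact difference formula and generic sources}

We keep the model of \cite{CMOR}, without mollification, and fix an arbitrary
attenuation. Our main conclusion is that for a generic source no other pair,
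near or far, has the same data (Theorem \ref{th:global}), and that the
recovery is Lipschitz stable (Theorem \ref{th:stab}). The linearized problem is
also generically injective (Theorem \ref{th:lin}). For small attenuations we
obtain stability for every source (Theorem \ref{th:small}). For large ones this
is false: both linear and nonlinear uniqueness can fail
(Theorem \ref{th:counter}).

The starting point is an exact formula for the difference of two sets of
measurements. As in \cite{Stefanov}, we treat the two orientations of each line
as separate equations. Ballistic data lead to Stefanov's Hamiltonian, which
vanishes somewhere over every point. Scattering data supply two more symbols.
For a generic source the three symbols have only isolated common zeros, and the
system is subelliptic there. This replaces the non-trapping condition and leaves
a finite dimensional kernel, which we remove by perturbing the source. To
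exclude distant pairs, we observe the high frequencies of the source near the
boundary from both ends of a line. Together with the scattering data, they give
the total attenuation along that line. Reading the attenuation from
singularities of emission data goes back to \cite{Nat81} and is the method of
\cite{HR1,HR2}. Here no jumps or point sources are needed.

Section 2 fixes the notation and the model. Section 3 derives the difference
formula. Section 4 states the main theorems and proves the positive ones.
Section 5 constructs the non-unique pairs.

\section{Model description}

\subsection{Notation and functional framework}

Let $K$ and $\tilde K$ be the closed discs of radii $1$ and $2$ centered at the
origin of $\R^2$, and let $K^\circ$ be the interior of $K$. For $\theta\in S^1$
put $\theta^\perp=(-\theta_2,\theta_1)$. For $\xi\neq0$ define $\theta_\xi$ by
$\theta_\xi^\perp=\xi/|\xi|$.

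The spaces $L^2(K)$, $H^r(K)$ and $C^\gamma(K)$ consist of functions on $\R^2$
supported in $K$. Here $\gamma>0$ may be an integer or not. Attenuations and
sources are real valued, and
\[
C^\gamma_+(K)=\{f\in C^\gamma(K): f\ge0,\ f\not\equiv0\}.
\]
This is an open subset of a closed cone, hence a Baire space. A subset is
\emph{residual} if it contains a countable intersection of open dense sets. A
pair $p=(a,f)\in C^\gamma(K)\times C^\gamma_+(K)$ is called \emph{admissible}.
We write $\overline C{}^\gamma(K)$ for the set of uniform limits of bounded
sequences in $C^\gamma(K)$. It contains $C^\gamma(K)$ and is contained in
$C^{\gamma_0}(K)$ for all $\gamma_0<\gamma$.

The norm of $H^r(\R^2)$ is written $\|\cdot\|_r$. Data are measured in
$H^r(\R\times S^1)=L^2(S^1;H^r(\R))$, whose norm is written $\|\cdot\|_{H^r}$
and may be infinite. A \emph{weight} is a function $w$ on $\tilde K\times S^1$.
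Its regularity is always understood jointly in $(x,\theta)$, and
$w^\pm(x,\theta)=w(x,\pm\theta)$.

\subsection{Integral operators}

The beam transform, the weighted Radon transform and the angular integral are
\begin{gather*}
Ba(x,\theta)=\int_0^\infty a(x+t\theta)\,dt,\qquad
\av{w}(x)=\int_{S^1}w(x,\theta)\,d\theta,\\
I_wh(s,\theta)=\int_\R w(s\theta^\perp+t\theta,\theta)\,h(s\theta^\perp+t\theta)\,dt .
\end{gather*}
We put $E_a=e^{-Ba}$, $R_a=I_{E_a}$ and $R=I_1$. Let $\tau_a(x,y)$ be the
integral of $a$ over the segment $[x,y]$. The solution of
$\theta\cdot\nabla_xu+au=F$ with no incoming radiation is
\[
\T_aF(x,\theta)=\int_0^\infty e^{-\tau_a(x,x-t\theta)}F(x-t\theta,\theta)\,dt.
\]

If $\hat J(\sigma,\theta)$ denotes the Fourier transform of $J(s,\theta)$ in
$s$, then
\begin{equation}\label{eq:slice}
\widehat{I_wh}(\pm|\xi|,\pm\theta_\xi)=\int e^{-ix\cdot\xi}\,w^\pm(x,\theta_\xi)h(x)\,dx .
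\end{equation}
Fix a real smooth function $\chi$, supported inside $\tilde K$ and equal to $1$
near $K$. Fix a real smooth function $\varphi$, equal to $0$ on $[0,1]$ and to
$1$ on $[2,\infty)$. Define operators $F_\pm$ and $P_w$ by
\[
\widehat{F_\pm J}(\xi)=\varphi(|\xi|)\hat J(\pm|\xi|,\pm\theta_\xi),\qquad
\widehat{P_wh}(\xi)=\varphi(|\xi|)\int e^{-ix\cdot\xi}\chi(x)w(x,\theta_\xi)h(x)\,dx .
\]
In polar coordinates one sees that $F_\pm:H^{r+1/2}(\R\times S^1)\to H^r(\R^2)$
is bounded. By \eqref{eq:slice},
\begin{equation}\label{eq:FP}
F_\pm I_wh=P_{w^\pm}h\qquad\text{whenever $wh$ vanishes for $x\notin K$.}
\end{equation}

\subsection{Properties of the operators and elementary estimates}

We use two classical results.

\begin{theorem}\label{th:classical}
\begin{enumerate}[a)]
\item {\rm\cite[Theorem II.5.1]{NatBook}} On $L^2(K)$ the norms
$\|Rh\|_{H^{1/2}}$ and $\|h\|_0$ are equivalent.
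\item {\rm\cite{Novikov}} If $a$ and $h$ are real, H\"older continuous and
compactly supported, then $a$ and $R_ah$ determine $h$, by an explicit formula.
\end{enumerate}
\end{theorem}

The next lemma is a variant of an estimate of Rullg{\aa}rd, quoted in
\cite[Theorem 2]{CMOR}.

\begin{lemma}\label{lem:Iw}
If $\gamma>1/2$ and $h\in L^2(K)$, then
$\|I_wh\|_{H^{1/2}}\le C\|w\|_{C^\gamma}\|h\|_0$.
\end{lemma}

\begin{proof}
View $\theta$ as a complex number and expand $w=\sum_n w_n(x)\theta^n$. Then
$I_wh=\sum_n\theta^nR(w_nh)$. For $1/2<r<\min(\gamma,1)$, the Cauchy--Schwarz
inequality gives
\[
\sum_n\|w_nh\|_0\le C\sup_x\|w(x,\cdot)\|_{H^r(S^1)}\|h\|_0 .
\]
Now use $C^\gamma(S^1)\subset H^r(S^1)$ and Theorem \ref{th:classical}a).
\end{proof}

For smooth $w$, the operator $P_w$ is pseudodifferential of order $0$, with
principal symbol $\chi(x)w(x,\theta_\xi)$. We shall apply the theorems on
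boundedness, adjoints and compositions \cite[Section 18.1]{Hor3} a fixed finite
number of times. Their bounds involve finitely many symbol seminorms. By
mollifying the weights, they therefore hold in any range $|r|\le r_0$ of Sobolev
exponents for weights of some finite class $C^{k(r_0)}$, uniformly on bounded
sets of weights. We say that an operator has \emph{order} $m$ if it is bounded
from $H^r$ to $H^{r-m}$ in that range. We take $k(r_0)$ large enough for the
next lemma as well.

\begin{lemma}\label{lem:calc}
\begin{enumerate}[a)]
\item $P_w$ has order $0$. On functions supported in $K$, the operators $P_1-I$
and $P_{w}P_{w'}-P_{ww'}$ have order $-1$.
\item If $wh$ vanishes for $x\notin K$, then $\|I_wh\|_{H^1}\le C\|h\|_{1/2}$.
\item If $A$ is of class $C^{k(r_0)}$, with support in a fixed compact subset of
$\R^2\times[0,\infty)\times S^1$, then
$h\mapsto\int_{S^1}\int_0^\infty A(x,t,\theta)h(x-t\theta)\,dt\,d\theta$ has
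order $-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part a) is the composition theorem. Part b) follows from \eqref{eq:FP} and
$\|J\|_{H^1}\le C\sum_\pm\|F_\pm J\|_{1/2}+C\|J\|_{H^0}$. In c), which is well
known (compare \cite{SU}), the kernel is $G(x,x-y)$ with
$G(x,z)=|z|^{-1}A(x,|z|,z/|z|)$. It has compact support, and
$|\nabla_x^i\nabla_z^jG|\le C|z|^{-1-j}$. A dyadic decomposition in $z$ shows
that its Fourier transform in $z$ is a symbol of order $-1$.
\end{proof}

We fix the absolute constants $k_1=k(2)$ and $k_0=\max\{k(k_1+4),k_1+2\}$.

\subsection{Radiative transfer model}

In the model of \cite{CMOR}, the intensities of ballistic and once scattered
photons are
\begin{equation}\label{eq:model}
u_0=\T_af,\qquad u_1=\T_a(aM),\qquad\text{where } M=M[a,f]=\av{u_0}.
\end{equation}
We have divided $u_1$ by the known constant that relates scattering to
attenuation. We also put
\[
\rho=M-u_1 .
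\]
The functions $u_0,u_1,M,\rho$ are linear in $f$. They and $E_a^{\pm1}$ are
built from $a$ and $f$ by products, exponentials and integrals over bounded
intervals. Hence they are $C^\gamma$ weights if $(a,f)\in C^\gamma(K)^2$, they
depend continuously on the pair, and they are bounded on bounded sets of pairs.
In polar coordinates,
\begin{equation}\label{eq:M}
M(x)=\int G(x,y)f(y)\,dy,\qquad G(x,y)=\frac{e^{-\tau_a(x,y)}}{|x-y|}.
\end{equation}
In particular $M>0$ everywhere for an admissible pair.

\section{Inverse problem}

\subsection{Measurements}

The inverse problem is to recover $p=(a,f)$ from the outgoing values of $u_0$
and $u_1$. These are given by the Albedo operator
\[
\A[p]=(\A_0,\A_1)=\big(R_af,\ R_a(aM[a,f])\big).
\]
Let $\Gamma=\{(x,\theta):|x|=1,\ x\cdot\theta>0\}$. For
$z=(x,\theta)\in\Gamma$ and a function $J$ on $\R\times S^1$, write
$J(z)=J(x\cdot\theta^\perp,\theta)$. On $\Gamma$ we have
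\begin{equation}\label{eq:bdry}
(Ba)^+=0,\quad (Ba)^-=Ra,\quad u_0^+=\A_0,\quad u_0^-=u_1^-=0,\quad \rho^-=M .
\end{equation}
It follows that $\A_0$ determines $M$ on $\partial K$.

\subsection{Difference formula and the linearized inverse problem}

For a pair $p$, an attenuation $b$ and $v=(\alpha,\beta)$, define
$\LL_{p,b}=(\LL^0_{p,b},\LL^1_{p,b})$ by
\begin{equation}\label{eq:L}
\begin{aligned}
\LL^0_{p,b}v&=I_{E_b}\beta-I_{E_bu_0}\alpha,\\
\LL^1_{p,b}v&=I_{E_b\rho}\,\alpha+I_{E_bb}\av{\T_b(\beta-u_0\alpha)},
\end{aligned}
\end{equation}
where $u_0$ and $\rho$ are those of $p$. The ballistic half of the next formula
is due to Stefanov \cite{Stefanov}.

\begin{proposition}\label{prop:diff}
For continuous pairs $p$ and $\tilde p=(\tilde a,\tilde f)$ supported in
$\tilde K$,
\begin{equation}\label{eq:diff}
\A[\tilde p]-\A[p]=\LL_{p,\tilde a}(\tilde p-p).
\end{equation}
If $\gamma>1/2$, then $\LL_{p,b}:L^2(K)^2\to H^{1/2}(\R\times S^1)^2$ is bounded
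and depends continuously, in operator norm, on $(p,b)\in C^\gamma(K)^3$. In
particular $\A$ is Fr\'echet differentiable on $C^\gamma(K)^2$, with
$D\A[p]=\LL_{p,a}$.
\end{proposition}

\begin{proof}
Put $(\alpha,\beta)=\tilde p-p$ and $w_i=\tilde u_i-u_i$. Subtracting the
transport equations gives
\begin{equation}\label{eq:w}
(\theta\cdot\nabla_x+\tilde a)w_0=\beta-u_0\alpha,\qquad
(\theta\cdot\nabla_x+\tilde a)w_1=\rho\alpha+\tilde a\av{w_0}.
\end{equation}
Integrating along lines gives \eqref{eq:diff}. The kernel of
$h\mapsto\av{\T_b(wh)}$ on $K\times K$ is $|x-y|^{-1}$ times a bounded function,
which depends continuously on $b$ and $w$ in the supremum norm. Schur's test and
Lemma \ref{lem:Iw} give the remaining statements.
\end{proof}

\begin{definition}
Let $p$ be admissible and of class $C^k$, $k\ge k_0$. Its \emph{characteristic
map} and \emph{characteristic set} are
\[
q=(q_1,q_2,q_3)=(u_0^+-u_0^-,\ \rho^+,\ \rho^-),\qquad
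Z=\{q=0\}\subset\tilde K\times S^1 .
\]
We call $p$ \emph{nondegenerate} if $dq$ is invertible at each point of $Z$. We
call $p$ \emph{regular} if, in addition, $D\A[p]$ is injective on $L^2(K)^2$.
\end{definition}

If $|x|\ge1$, one of the two half lines from $x$ with directions $\pm\theta$
misses $K^\circ$, so one of $\rho^\pm(x,\theta)$ equals $M(x)>0$. Thus $Z$ is a
compact subset of $K^\circ\times S^1$, and nondegeneracy is an open condition.

\section{Main Results and Proofs}

\subsection{Main Theorems}

We begin with the linearized problem and its local consequence.

\begin{theorem}\label{th:lin}
Let $k\ge k_0$.
\begin{enumerate}[a)]
\item The regular pairs form an open subset of $C^k(K)\times C^k_+(K)$. Each
regular pair has a neighborhood $\mathcal U$ and a constant $C$ such that, for
$p,\tilde p\in\mathcal U$ and $v\in L^2(K)^2$,
\[
\|v\|_0\le C\|D\A[p]v\|_{H^1},\qquad
\|\tilde p-p\|_0\le C\|\A[\tilde p]-\A[p]\|_{H^1}.
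\]
If its characteristic set is empty, $H^1$ can be replaced by $H^{1/2}$.
\item For every $a\in C^k(K)$, $f\in C^k_+(K)$, $l\ge k$ and $\eps>0$, there is
$g\in C_c^\infty(K^\circ)$ with $g\ge0$ and $\|g\|_{C^l}<\eps$ such that
$(a,f+g)$ is regular.
\end{enumerate}
\end{theorem}

Global uniqueness needs much less smoothness. In the next two theorems the
competing pair $\tilde p$ need not be close to $p$, and it need not be
nonnegative.

\begin{theorem}\label{th:global}
Let $\gamma>1/2$ and let $a\in C^\gamma(K)$ be arbitrary. For all $f$ in a
residual subset of $C^\gamma_+(K)$,
\[
\tilde p\in\overline C{}^\gamma(K)^2,\quad \A[\tilde p]=\A[a,f]
\qquad\Longrightarrow\qquad \tilde p=(a,f).
\]
For these sources, $Ra$ is given on a dense set of lines by formula
\eqref{eq:formula} below.
\end{theorem}

\begin{theorem}\label{th:stab}
Let $k\ge k_0$ and $N>0$. There is an open set
$\mathcal O_N\subset C^k(K)\times C^k_+(K)$ with the following properties. For
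every $a\in C^k(K)$, the set $\{f:(a,f)\in\mathcal O_N\}$ is dense in
$C^k_+(K)$. For $p\in\mathcal O_N$,
\begin{equation}\label{eq:stab}
\|\tilde p-p\|_0\le C\|\A[\tilde p]-\A[p]\|_{H^1}
\qquad\text{for all $\tilde p\in C^k(K)^2$ with }\|\tilde p\|_{C^k}\le N,
\end{equation}
with $C$ locally uniform in $p$.
\end{theorem}

In the regime of \cite{CMOR} there are no exceptional sources, and neither the
mollification nor the restriction on the perturbations is needed.

\begin{theorem}\label{th:small}
Let $1/2<\gamma<1$ and $N\ge1$. There are $\delta,C>0$ with the following
property. If $p=(a,f)$ and $\tilde p$ are admissible pairs of $C^\gamma$ norm at
most $N$, with $\|f\|_\infty\ge1/N$ and $\|a\|_\infty\le\delta$, then for all
$v\in L^2(K)^2$
\[
\|v\|_0\le C\|D\A[p]v\|_{H^{1/2}},\qquad
\|\tilde p-p\|_0\le C\|\A[\tilde p]-\A[p]\|_{H^{1/2}} .
\]
\end{theorem}

For large attenuations, exceptional sources exist.

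\begin{theorem}\label{th:counter}
For each integer $k\ge1$ there is an analytic curve of distinct radial pairs
$p_\eta\in C^k(K)\times C^k_+(K)$, $0\le\eta<\eta_0$, with nonnegative
attenuations, along which $\A[p_\eta]$ is constant. The pair $p_0$ is
$C^\infty$, and $D\A[p_0]$ is not injective.
\end{theorem}

\begin{remark}
The residual set constructed for Theorem \ref{th:global} consists of sources
with limited smoothness near $\partial K$. The sets $\mathcal O_N$ are open, so
they contain a dense set of $C^\infty$ pairs supported in $K^\circ$. We do not
prove that global uniqueness is generic in the $C^\infty$ topology, although
Theorem \ref{th:lin} gives this for local uniqueness. The stability constants
come from compactness arguments and are not explicit.
\end{remark}

\subsection{Proofs}

We first prove an estimate at nondegenerate pairs. We then show that such pairs
are dense and remove the kernel. The global statements come last.

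\subsubsection*{Estimates at nondegenerate pairs}

The first lemma is the commutator argument for sums of squares
\cite{Hor67,Kohn}.

\begin{lemma}\label{lem:sub}
Let $p$ be nondegenerate and $0\le r\le k_1+2$. If $h\in H^{r-1/2}(K)$ and
$P_{q_j}h\in H^{r+1/2}$ for $j=1,2,3$, then $h\in H^r$ and
\[
\|h\|_r\le C\sum_{j=1}^3\|P_{q_j}h\|_{r+1/2}+C\|h\|_{r-1/2}.
\]
If $Z=\emptyset$, then also $\|h\|_0\le C\sum_j\|P_{q_j}h\|_0+C\|h\|_{-1}$ on
$L^2(K)$. The constants are uniform in a $C^k$ neighborhood of $p$.
\end{lemma}

\begin{proof}
Put $\Lambda=(1-\Delta)^{1/2}$ and $Q_0=1-\chi$. For $i,j\in\{1,2,3\}$ put
$Q_j=P_{q_j}$, $Y_j=\Lambda^{1/2}Q_j$ and $C_{ij}=[Y_i,Y_j]$. The principal
symbols of $Q_0,\dots,Q_3$ vanish simultaneously only where
$(x,\theta_\xi)\in Z$. At such a point the principal symbol of the order zero
operator $C_{ij}$ has modulus $|\xi|\,|\{q_i,q_j\}|$. The differentials of the
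three functions $q_j(x,\theta_\xi)$ are independent there. An isotropic subspace
of a four dimensional symplectic space has dimension at most two, so one of
these Poisson brackets is nonzero.

The system formed by all the $Q_j$ and $C_{ij}$ is therefore elliptic, uniformly
for pairs near $p$. For $h\in\bigcap_r H^r(\R^2)$ we get
\[
\|h\|_0\le C\sum_{j=0}^3\|Q_jh\|_0+C\sum_{i,j}\|C_{ij}h\|_0+C\|h\|_{-1}.
\]
If $Z=\emptyset$ the commutators are not needed, which gives the second claim.
In general,
\[
\|C_{ij}h\|_0^2=(Y_jh,Y_i^*C_{ij}h)-(Y_ih,Y_j^*C_{ij}h).
\]
Since $q_i$ is real,
$Y_i^*C_{ij}-C_{ij}Y_i=(Y_i^*-Y_i)C_{ij}+[Y_i,C_{ij}]$ has order $-1/2$. Hence
$\|C_{ij}h\|_0\le C(\|Y_ih\|_0+\|Y_jh\|_0+\|h\|_{-1/2})$, and
\[
\|h\|_0\le C\sum_{j=0}^3\|Q_jh\|_{1/2}+C\|h\|_{-1/2}.
\]
For $h$ as in the statement, apply this to $\Lambda^re^{\delta\Delta}h$. The
commutators $[Q_j,\Lambda^re^{\delta\Delta}]$ have order $r-1$ uniformly in
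$\delta\in(0,1)$, and $Q_0h=0$. Letting $\delta\to0$ finishes the proof.
\end{proof}

Put $F^b_\pm=P_{1/E_b^\pm}F_\pm$. By \eqref{eq:FP}, \eqref{eq:L} and Lemma
\ref{lem:calc}, for $v=(\alpha,\beta)\in L^2(K)^2$,
\begin{equation}\label{eq:red}
F^b_\pm\LL^0_{p,b}v\equiv\beta-P_{u_0^\pm}\alpha,\qquad
F^b_\pm\LL^1_{p,b}v\equiv P_{\rho^\pm}\alpha,
\end{equation}
modulo operators of order $-1$ applied to $v$. Here Lemma \ref{lem:calc}c)
disposes of the last term in \eqref{eq:L}. The remainders are uniformly bounded
for $p$ and $b$ in bounded subsets of $C^k$.

\begin{proposition}\label{prop:est}
Let $p=(a,f)$ be nondegenerate. The kernel of $D\A[p]$ in $L^2(K)^2$ is finite
dimensional and contained in $C^{k_1}(K)^2$. Let $\Pi$ be the orthogonal
projection onto it. For every $N$ there are $C,\delta>0$ such that
\begin{equation}\label{eq:est}
\|v\|_0\le C\|\LL_{p',b}v\|_{H^1}+C\|\Pi v\|_0,\qquad v\in L^2(K)^2,
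\end{equation}
whenever $\|p'-p\|_{C^k}<\delta$, $\|b\|_{C^k}\le N$ and
$\|b-a\|_\infty<\delta$. If $Z=\emptyset$, then $H^1$ can be replaced by
$H^{1/2}$.
\end{proposition}

\begin{proof}
Use \eqref{eq:red} for $p'$ near $p$. The difference of the two ballistic
equations gives $P_{q_1}\alpha$. The two scattering equations give
$P_{q_2}\alpha$ and $P_{q_3}\alpha$. Lemma \ref{lem:sub} then controls $\alpha$,
and one ballistic equation controls $\beta$. Thus, for $0\le r\le k_1+2$,
\begin{equation}\label{eq:apriori}
\|v\|_r\le C\|\LL_{p',b}v\|_{H^{r+1}}+C\|v\|_{r-1/2},
\end{equation}
and the left side is finite whenever the right side is. By iteration, the kernel
of $D\A[p]$ lies in $H^{k_1+2}\subset C^{k_1}$. It is finite dimensional because
$L^2(K)$ embeds compactly in $H^{-1/2}$.

Suppose that \eqref{eq:est} fails. Then there are $p_j\to p$ in $C^k$,
$b_j\to a$ uniformly with $\|b_j\|_{C^k}\le N$, and $v_j$ with $\|v_j\|_0=1$,
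such that
\[
\|\LL_{p_j,b_j}v_j\|_{H^1}+\|\Pi v_j\|_0\to0 .
\]
Along a subsequence, $v_j\to v$ weakly in $L^2$ and strongly in $H^{-1/2}$. By
\eqref{eq:apriori} with $r=0$, we have $v\ne0$. By interpolation $b_j\to a$ in
$C^1$, so Proposition \ref{prop:diff} gives $D\A[p]v=0$. But also $\Pi v=0$,
which is a contradiction.

If $Z=\emptyset$, the second estimate of Lemma \ref{lem:sub} gives
\eqref{eq:apriori} for $r=0$ with $H^{1/2}$ in place of $H^1$. The same argument
then applies.
\end{proof}

\subsubsection*{Density of regular pairs}

\begin{proposition}\label{prop:trans}
Theorem \ref{th:lin}b) holds with ``nondegenerate'' in place of ``regular''.
\end{proposition}

\begin{proof}
Keep $a$ fixed and write $q[g]$ for the characteristic map of $(a,g)$, which is
linear in $g$. Let $z=(x,\theta)$ be a zero of $q[f]$. We claim that
$g\mapsto q[g](z)$ maps $C_c^\infty(K^\circ)$ onto $\R^3$.

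Suppose that $\sum_jc_jq_j[g](z)=0$ for all $g$. The functional $q_1[\cdot](z)$
is a nonzero measure on $K^\circ$ carried by the line $x+\R\theta$. By
\eqref{eq:M}, the other two functionals have the densities $G(x,y)-G_\pm(y)$,
where
\[
G_\pm(y)=\int_0^\infty e^{-\tau_a(x,x\mp t\theta)}a(x\mp t\theta)\,G(x\mp t\theta,y)\,dt .
\]
The functions $G_\pm$ are continuous off the line and grow at most
logarithmically in the distance to it. Comparing singular parts gives $c_1=0$.
Taking $y=x+\delta\theta^\perp$ and $\delta\to0$, where $G(x,y)$ grows like
$1/\delta$, gives $c_2+c_3=0$. So $c_2(G_+-G_-)=0$ in $K^\circ$ off the line.

Since $u_1(z)=M(x)>0$ for the pair $(a,f)$, there is $t_0>0$ with
$a(x-t_0\theta)\ne0$. Take $y=x-t_0\theta+\delta\theta^\perp$. As $\delta\to0$,
$|G_+(y)|\to\infty$ while $G_-(y)$ stays bounded. Hence $c_2=0$, and the claim
follows.

Every test function is a difference of nonnegative ones, and $Z$ is compact. So
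there are nonnegative $g_1,\dots,g_n\in C_c^\infty(K^\circ)$ such that the
vectors $q[g_i](z)$ span $\R^3$ for all $z$ in an open neighborhood $\Omega$ of
$Z$. The set
\[
\Big\{(z,t)\in\Omega\times\R^n:\ q\big[f+\textstyle\sum_it_ig_i\big](z)=0\Big\}
\]
is then a $C^1$ manifold of dimension $n$. By Sard's theorem its projection to
$\R^n$ has arbitrarily small regular values $t$ with all $t_i>0$. For such $t$,
all zeros of $q[f+\sum t_ig_i]$ lie in $\Omega$, and the differential in $z$ is
invertible at each of them.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:lin}]
Part a) follows from \eqref{eq:est} with $\Pi=0$, and from \eqref{eq:diff}.

For b), by Proposition \ref{prop:trans} we may assume that $(a,f)$ is
nondegenerate. Let $\mathcal V$ be the set of nonnegative
$g\in C_c^\infty(K^\circ)$ with $\|g\|_{C^l}<\eps$. Decrease $\eps$ so that
$(a,f+g)$ is nondegenerate for all $g\in\mathcal V$. Choose
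$f_*\in f+\mathcal V$ for which the kernel of $D\A[a,f_*]$ has the smallest
dimension. Below, $\Pi$, $u_0$, $\rho$ and $q$ refer to $(a,f_*)$. Let
$v=(\alpha,\beta)$ be in this kernel. It is of class $C^{k_1}$, and we shall
show that $v=0$.

\emph{Step 1: varying the source.} For $g\in C_c^\infty(K^\circ)$ put
$\cJ g=D\A[a,g](\alpha,0)$. By linearity in the source,
\[
D\A[a,f_*+tg]v=t\cJ g .
\]
Differentiating $\A[a+\delta\alpha,g]$ at $\delta=0$ gives
\[
\cJ g=\Big(-I_{E_aB\alpha}\,g,\ \ I_{E_a(\alpha-aB\alpha)}M[a,g]+I_{E_aa}\dot Mg\Big),
\]
where
\[
\dot Mg(x)=-\int_{S^1}\int_0^\infty\tau_\alpha(x,x-t\theta)\,
e^{-\tau_a(x,x-t\theta)}g(x-t\theta)\,dt\,d\theta .
\]
By Lemma \ref{lem:calc}, the maps $g\mapsto\chi M[a,g]$ and
$g\mapsto\chi\dot Mg$ have order $-1$, and $\|\cJ g\|_{H^1}\le C\|g\|_{1/2}$.

\emph{Step 2: $\cJ g$ lies in the range of $D\A[a,f_*]$.} First let $g\ge0$. For
small $t>0$ we have $f_*+tg\in f+\mathcal V$. By \eqref{eq:est}, $\Pi$ is
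injective on the kernel of $D\A[a,f_*+tg]$. By minimality it maps that kernel
onto the kernel of $D\A[a,f_*]$. Let $v_t$ be the preimage of $v$, and put
$v'_t=(v_t-v)/t$. Then
\[
D\A[a,f_*+tg]v'_t=-\cJ g,\qquad \Pi v_t'=0 .
\]
By \eqref{eq:est}, $v_t'$ is bounded in $L^2$. A weak limit
$v'=(\alpha',\beta')$ as $t\to0$ satisfies
\begin{equation}\label{eq:range}
D\A[a,f_*]v'=-\cJ g,\qquad\Pi v'=0 .
\end{equation}
By linearity, \eqref{eq:range} is solvable for every complex valued
$g\in C_c^\infty(K^\circ)$. By \eqref{eq:est} and Step 1, the solution satisfies
$\|v'\|_0\le C\|g\|_{1/2}$.

\emph{Step 3: comparing symbols.} Write $\approx$ for equality up to terms of
$H^1(\R^2)$ norm at most $C\|g\|_{1/2}$. Apply $F^a_\pm$ to \eqref{eq:range}. By
\eqref{eq:red} and Step 1,
\[
\beta'-P_{u_0^\pm}\alpha'\approx P_{(B\alpha)^\pm}g,\qquad P_{\rho^-}\alpha'\approx0 .
\]
Put $w=\rho^-\big((B\alpha)^+-(B\alpha)^-\big)$. Subtracting the first two
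relations and applying $P_{\rho^-}$, we obtain
\[
P_wg\approx-P_{\rho^-}P_{q_1}\alpha'\approx-P_{q_1}P_{\rho^-}\alpha'\approx0 .
\]
Thus $\|P_wg\|_1\le C\|g\|_{1/2}$. Take $g=\phi\,e^{i\lambda x\cdot\theta^\perp}$
with $\phi\in C_c^\infty(K^\circ)$. Then $\|g\|_{1/2}=O(\lambda^{1/2})$. Also
$\widehat{P_wg}(\lambda\theta^\perp+\cdot)$ converges pointwise to the Fourier
transform of $w(\cdot,\theta)\phi$ as $\lambda\to\infty$. By Fatou's lemma,
\[
\|w(\cdot,\theta)\phi\|_0\le C\liminf_{\lambda\to\infty}\lambda^{-1}\|P_wg\|_1=0 .
\]
So $w=0$ on $K\times S^1$. By \eqref{eq:bdry}, $w=-M\,R\alpha$ on $\Gamma$.
Hence $R\alpha=0$ and $\alpha=0$. Then $R_a\beta=0$, and $\beta=0$ by Theorem
\ref{th:classical}b).
\end{proof}

\subsubsection*{Global uniqueness}

Fix $\Phi\in C_c^\infty(K^\circ)$ with $\int\Phi=1$. Let
$z=(x_0,\theta)\in\Gamma$ and $\lambda\ge4$. Put $\nu=\lambda^{1/6}$ and
$\xi=\lambda\theta^\perp+\nu\eta$. For functions $h(x)$ and $J(s,\theta)$ define
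the wave packet coefficients
\begin{align*}
\ell_\lambda(h)&=\nu^2\!\int\Phi(\eta)e^{ix_0\cdot\xi}\,\hat h(\xi)\,d\eta
=\nu^2\!\int h(x)e^{-i\lambda(x-x_0)\cdot\theta^\perp}\hat\Phi(\nu(x-x_0))\,dx,\\
\ell^\pm_\lambda(J)&=\nu^2\!\int\Phi(\eta)e^{ix_0\cdot\xi}\,\hat J(\pm|\xi|,\pm\theta_\xi)\,d\eta .
\end{align*}
Clearly $|\ell_\lambda(h)|\le C\|h\|_\infty$. For bounded $h$ supported in
$\tilde K$,
\begin{equation}\label{eq:freeze}
|\ell_\lambda^\pm(I_wh)-w^\pm(z)\ell_\lambda(h)|\le C\lambda^{-1/12}\|w\|_{C^{1/2}}\|h\|_\infty .
\end{equation}
To see this, insert \eqref{eq:slice} and note that
$|\theta_\xi-\theta|\le2\nu/\lambda$. Replacing $w^\pm(x,\theta_\xi)$ by
$w^\pm(x,\theta)$ gives an error with the factor
$\nu^2(\nu/\lambda)^{1/2}=\lambda^{-1/12}$. Then replacing $w^\pm(x,\theta)$ by
$w^\pm(z)$, in the second expression for $\ell_\lambda$, gives an error with the
factor $\nu^{-1/2}=\lambda^{-1/12}$.

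The proof of the next proposition is an elementary form of Bony's
paralinearization \cite{Bony}. The combination
$\ell_\lambda(f)-u_0\ell_\lambda(a)$ that appears in it is the analogue of the
combination of jumps used in \cite{Stefanov,HR2}.

\begin{proposition}\label{prop:packet}
Let $\gamma>1/2$ and $\gamma'=\gamma+1/24$. For every
$p=(a,f)\in\overline C{}^\gamma(K)^2$ and $z=(x_0,\theta)\in\Gamma$, as
$\lambda\to\infty$,
\begin{equation}\label{eq:packet}
M(x_0)\ell^-_\lambda(\A_0)-\A_0(z)\ell^-_\lambda(\A_1)
=e^{-Ra(z)}M(x_0)\ell_\lambda^+(\A_0)+O(\lambda^{-\gamma'}).
\end{equation}
\end{proposition}

\begin{proof}
Choose a real $\psi\in C_c^\infty(K^\circ)$ with integral $1$ and with vanishing
moments of orders $1,\dots,\lfloor\gamma\rfloor$. Put
$\mu=\lambda^{1-1/(24\gamma)}$ and
$p_\mu=(a_\mu,f_\mu)=p*\mu^2\psi(\mu\,\cdot)$. The pairs $p_\mu$ are supported
in $\tilde K$ and bounded in $C^{1/2}$. Moreover
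\[
\|p-p_\mu\|_\infty\le C\mu^{-\gamma},\qquad
\|\nabla^jp_\mu\|_\infty\le C_j\mu^j,\qquad
\mu^{-2\gamma}\le\lambda^{-1/12}\mu^{-\gamma}=\lambda^{-\gamma'} .
\]
Differentiating \eqref{eq:model} gives $|\partial_s^j\A[p_\mu]|\le C_j\mu^j$. So
the coefficients $\ell_\lambda(p_\mu)$ and $\ell^\pm_\lambda(\A[p_\mu])$ are
$O(\nu^2(\mu/\lambda)^j)$ for every $j$, and decay faster than any power of
$\lambda$. By \eqref{eq:diff},
\[
\A[p]=\A[p_\mu]+\LL_{p,a_\mu}(p-p_\mu).
\]
Apply \eqref{eq:freeze} to each term of \eqref{eq:L}, with $b=a_\mu$. In each
term the function $h$, restricted to $\tilde K$, is $O(\mu^{-\gamma})$. So the
errors are $O(\lambda^{-\gamma'})$. The last term contributes only
$O(\lambda^{-\gamma'})$, because $a(x_0)=0$ makes its weight $O(\mu^{-\gamma})$
at $x_0$. Replacing $E^\pm_{a_\mu}(z)$ by $E^\pm_a(z)$ costs
$O(\mu^{-2\gamma})$. Using \eqref{eq:bdry}, we obtain
\begin{align*}
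\ell_\lambda^+(\A_0)&=\ell_\lambda(f)-\A_0(z)\ell_\lambda(a)+O(\lambda^{-\gamma'}),\\
\ell_\lambda^-(\A_0)&=e^{-Ra(z)}\ell_\lambda(f)+O(\lambda^{-\gamma'}),\\
\ell_\lambda^-(\A_1)&=e^{-Ra(z)}M(x_0)\ell_\lambda(a)+O(\lambda^{-\gamma'}).
\end{align*}
Eliminating $\ell_\lambda(f)$ and $\ell_\lambda(a)$ gives \eqref{eq:packet}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:global}]
Let $f\in C^\gamma_+(K)$. Call $z\in\Gamma$ \emph{visible} if
$\lambda_j^{\gamma'}|\ell^+_{\lambda_j}(\A_0)|\to\infty$ for some sequence
$\lambda_j\to\infty$. Since $M(x_0)>0$, at a visible point \eqref{eq:packet}
gives
\begin{equation}\label{eq:formula}
e^{-Ra(z)}=\lim_{j\to\infty}
\frac{M(x_0)\ell^-_{\lambda_j}(\A_0)-\A_0(z)\ell^-_{\lambda_j}(\A_1)}
{M(x_0)\ell_{\lambda_j}^+(\A_0)} .
\end{equation}
Visibility and the right side depend only on the data. So if
$\tilde p\in\overline C{}^\gamma(K)^2$ has the same data, then $R\tilde a=Ra$ at
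every visible point. If these points are dense in $\Gamma$, then $\tilde a=a$,
and $\tilde f=f$ by Theorem \ref{th:classical}b).

Since $\Gamma$ has a countable dense subset, it remains to show that each fixed
$z$ is visible for a residual set of sources. The sources for which it is not
visible lie in the union of the closed sets
\[
\mathcal F_n=\{f\in C^\gamma_+(K):\ |\ell^+_\lambda(R_af)|\le n\lambda^{-\gamma'}
\text{ for all }\lambda\ge4\},\qquad n\in\mathbb N.
\]
Suppose that $f$ is an interior point of $\mathcal F_n$. Since $\hat\Phi(0)=1$,
there is a test function $\phi\ge0$, supported in $\{y:y\cdot x_0<0\}$, with
$\int\phi\hat\Phi\ne0$. Put
\[
g_\lambda(x)=\lambda^{-\gamma}\phi(\nu(x-x_0))\big(1+\cos(\lambda(x-x_0)\cdot\theta^\perp)\big).
\]
For large $\lambda$ these functions are nonnegative, supported in $K$ and
bounded in $C^\gamma$. So $f+\eps g_\lambda\in\mathcal F_n$ for a fixed
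$\eps>0$, and therefore $\ell^+_\lambda(R_ag_\lambda)=O(\lambda^{-\gamma'})$.
On the other hand, \eqref{eq:freeze} and the Riemann--Lebesgue lemma give
\[
\lambda^\gamma\ell^+_\lambda(R_ag_\lambda)
=\lambda^\gamma\ell_\lambda(g_\lambda)+o(1)\longrightarrow\tfrac12\int\phi\hat\Phi\ne0 .
\]
This is a contradiction, so each $\mathcal F_n$ is nowhere dense.
\end{proof}

\subsubsection*{Global stability}

\begin{proof}[\bf Proof of Theorem \ref{th:stab}]
Let $\mathcal O_N$ be the set of admissible pairs having a neighborhood on which
\eqref{eq:stab} holds with a single constant. It is open. Fix $a$. By Theorems
\ref{th:lin} and \ref{th:global}, for a residual set of sources the pair
$p=(a,f)$ is regular and is determined by its data within
$\overline C{}^k(K)^2$. It suffices to show that each such $p$ is in
$\mathcal O_N$.

If not, there are $p_j\to p$ in $C^k$ and $\tilde p_j$ with
$\|\tilde p_j\|_{C^k}\le N$ such that
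\begin{equation}\label{eq:contra}
\|\tilde p_j-p_j\|_0>j\,\|\A[\tilde p_j]-\A[p_j]\|_{H^1}.
\end{equation}
A subsequence of $\tilde p_j$ converges uniformly to some
$\tilde p\in\overline C{}^k(K)^2$. The left side of \eqref{eq:contra} is
bounded, so $\A[\tilde p]=\A[p]$, and hence $\tilde p=p$. For large $j$ we may
therefore apply \eqref{eq:est} with $p'=p_j$, $b=\tilde a_j$,
$v=\tilde p_j-p_j$ and $\Pi=0$. By \eqref{eq:diff}, this contradicts
\eqref{eq:contra}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:small}]
For an admissible pair $p=(0,f)$ we have
\[
\LL_{p,0}(\alpha,\beta)=\big(R\beta-I_{u_0}\alpha,\ R(M\alpha)\big).
\]
This operator is bounded below from $L^2(K)^2$ to $H^{1/2}$. Indeed, by Theorem
\ref{th:classical}a) and Lemma \ref{lem:Iw}, the second component controls
$\alpha$, and then the first controls $\beta$.

Suppose that the nonlinear estimate fails for pairs $p_j,\tilde p_j$ with
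$\delta=1/j$ and $C=j$. Fix $\gamma_0\in(1/2,\gamma)$. Along a subsequence,
$p_j\to p=(0,f)$ and $\tilde p_j\to\tilde p$ in $C^{\gamma_0}$. Here $p$ is
admissible, $\tilde f\ge0$, and $\A[\tilde p]=\A[p]=(Rf,0)$. Hence
$\tilde f\not\equiv0$ and $\tilde M>0$. Since
$R_{\tilde a}(\tilde a\tilde M)=0$, Theorem \ref{th:classical} gives
$\tilde a=0$, and then $\tilde f=f$. By Proposition \ref{prop:diff},
$\LL_{p_j,\tilde a_j}\to\LL_{p,0}$ in norm. So these operators are uniformly
bounded below for large $j$, and \eqref{eq:diff} gives a contradiction. The
linear estimate follows in the same way from $\LL_{p_j,a_j}\to\LL_{p,0}$.
\end{proof}

\section{Non-unique pairs}

We now prove Theorem \ref{th:counter}. The construction is suggested by the
blackbody cavity. If $u_0$ were constant and $\rho$ vanished in some region,
then by \eqref{eq:w} any perturbation there with $\beta=u_0\alpha$ would be
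invisible. We build an approximate cavity inside a thick shell, and then solve
the nonlinear equations exactly in a small disc. Put
\[
n=k+1,\qquad b_j=\int_{-1}^1(1-u^2)^j\,du,\qquad \kappa=\frac{b_{n+1}}{b_n}.
\]
Recall that $b_{j+1}/b_j=(2j+2)/(2j+3)$ and that $b_j$ is comparable to
$(1+j)^{-1/2}$.

\subsection{The background pair}

Let $a=L\phi(|x|)$, where $\phi\in C_c^\infty(1/4,1/2)$, $\phi\ge0$,
$\int\phi=1$ and $L>0$. Let $f$ be smooth, radial and constant for
$|x|\le r_0$, where $r_0\le1/4$. For $x=s\theta^\perp+t\theta$ with $|x|<r_0$,
\begin{equation}\label{eq:UVm}
u_0=U(s^2)+f(0)t,\qquad u_1=V(s^2),\qquad M=m(|x|^2).
\end{equation}
Here
\[
U(\zeta)=f(0)\sqrt{r_0^2-\zeta}+\int_{r_0}^1f(r)
\exp\Big(-\int_{r_0}^r\frac{a(r')r'\,dr'}{\sqrt{r'^2-\zeta}}\Big)\frac{r\,dr}{\sqrt{r^2-\zeta}},
\]
$V$ is given by the same formula with $aM$ in place of $f$, and
$m(\zeta)=\int_0^{2\pi}U(\zeta\sin^2\vartheta)\,d\vartheta$. These three
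functions are holomorphic for $|\zeta|<r_0^2$ and linear in $f$.

\begin{lemma}\label{lem:back}
There are $L,r_0,c>0$ and, for each small $\eps>0$, a source $f\ge0$ as above,
such that
\begin{equation}\label{eq:tune}
V(\eps^2)=m(\eps^2),\qquad V'(\eps^2)=\kappa\,m'(\eps^2).
\end{equation}
Moreover $m'(\eps^2)\le-c$ and $U(0)\ge c$, and $U,V,m$ are bounded on
$|\zeta|\le r_0^2/2$ uniformly in $\eps$.
\end{lemma}

\begin{proof}
Put $\tau(r)=\int_0^ra$ and $\omega(r)=r^{-2}-\int_0^ra(r')r'^{-2}dr'$. Then
\[
V(0)=\int aMe^{-\tau}dr,\qquad 2V'(0)=\int aMe^{-\tau}\omega\,dr,
\]
and $\omega\le16-4\tau$ on the support of $a$.

First take a smooth radial source $f_*\ge0$, $f_*\not\equiv0$, supported in
$1/2<r<1$. There are $c_1,C_1>0$ such that, for $L\ge64$,
\[
c_1L^{-1/2}\le e^{L-\tau(r)}M(r)\le C_1,\qquad 1/4\le r\le1/2 .
\]
The upper bound holds because the integral of $a$ over any segment from the
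source to radius $r$ is at least $L-\tau(r)$. For the lower bound, keep only the
inward rays with $|s|\le L^{-1/2}$. On them that integral is at most
$(L-\tau(r))(1-16/L)^{-1/2}\le L-\tau(r)+C$. Since $a\,dr=d\tau$, it follows
that
\begin{gather*}
e^Lm(0)=2\pi\int f_*\,dr,\qquad e^LV(0)\ge c_1L^{1/2},\\
2e^LV'(0)\le32C_1-2c_1L^{-1/2}(L-4)^2 .
\end{gather*}
Fix $L$ so large that $d_*:=V(0)-m(0)>0$ and $V'(0)<0$ for the source $f_*$.

Next take smooth radial $g_\pm\ge0$, supported in $K$, with
$\int g_\pm(y)|y|^{-1}dy=1$. Let $g_+$ vanish near the origin, and let $g_-$ be
equal to its maximum near the origin. Since $\Delta|y|^{-1}=|y|^{-3}$ for
$y\neq0$,
\[
\mu_\pm:=\tfrac14\Delta(g_\pm*|\cdot|^{-1})(0)
=\tfrac14\int_{\R^2}\frac{g_\pm(y)-g_\pm(0)}{|y|^3}\,dy
\]
satisfies $\mu_-<0<\mu_+$. For small $\delta$, by \eqref{eq:M}, the source
$g^\delta_\pm=\delta^{-1}g_\pm(\cdot/\delta)$ has $m(0)=1$ and
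$m'(0)=\mu_\pm\delta^{-2}$. Its mass is $O(\delta)$, so its $V(0)$ and $V'(0)$
are $O(\delta)$.

For $f=f_*+c_+g_+^\delta+c_-g_-^\delta$, the conditions \eqref{eq:tune} form a
linear system for $c_\pm$. Set $\eps=0$ and multiply the second equation by
$\delta^2$. As $\delta\to0$ the system converges to
\[
c_++c_-=d_*,\qquad \mu_+c_++\mu_-c_-=0,
\]
which is invertible and has a positive solution. Fix $\delta$ so small that the
system at $\eps=0$ has the same two properties, and that $V'(0)<0$ for the
resulting source. For small $\eps$ the solution $c_\pm(\eps)$ is positive and
continuous in $\eps$. The remaining claims follow from
$m'(\eps^2)=V'(\eps^2)/\kappa$ and $U(0)=m(0)/2\pi$.
\end{proof}

\subsection{Invisible perturbations}

\begin{proof}[\bf Proof of Theorem \ref{th:counter}]
Let $p_0=(a,f)$ be given by Lemma \ref{lem:back}, with $\eps$ to be fixed in
Step 3. In the disc $|x|\le\eps$ write
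\[
x=\eps(s\theta^\perp+t\theta),\qquad Y=1-s^2,\qquad T=Y-t^2=1-|x|^2/\eps^2 .
\]
We seek $\tilde p=p_0+\eps^{-1}(\alpha(T),\beta(T))$ in this disc, and
$\tilde p=p_0$ outside it. Put $U_\eps(Y)=U(\eps^2(1-Y))$, and define
$V_\eps(Y)$ and $m_\eps(T)$ in the same way. By \eqref{eq:UVm}, on the chord
$|t|\le\sqrt Y$ the equations \eqref{eq:w} become
\begin{equation}\label{eq:local}
\begin{aligned}
(\partial_t+\alpha)w_0&=\beta-\alpha\,(U_\eps+\eps f(0)t),\\
(\partial_t+\alpha)w_1&=\alpha\,(m_\eps+\av{w_0}-V_\eps).
\end{aligned}
\end{equation}
Suppose that they have solutions vanishing at both ends of every chord. Extend
these by zero. Then $u_i+w_i$ are the intensities of $\tilde p$, and so
$\A[\tilde p]=\A[p_0]$.

\emph{Step 1: function spaces.} Let $\W$ and $\W'$ be the spaces of real power
series $\sum h_jT^j$ and $\sum h_jY^j$ with the norms $\sum2^j|h_j|$ and
$\sum2^j|h_j|/b_j$. Multiplication is continuous in both, because
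$b_ib_j\le Cb_{i+j}$. Let $\W_j$ and $\W_j'$ be the subspaces of series
vanishing to order at least $j$. The rule $\cS T^j=b_jY^j$ defines an isometry
of $\W$ onto $\W'$.

For $\alpha\in\W$ let $A=\int_0^t\alpha(Y-t'^2)\,dt'$, which is odd in $t$.
Substituting $t=u\sqrt Y$ gives $T=Y(1-u^2)$ and
\[
A=\sqrt Y\sum_j\alpha_jY^j\int_0^u(1-u'^2)^j\,du' .
\]
Define
\begin{align*}
\cN_\alpha h&=\int_{-1}^1e^Ah(T)\,du=\int_{-1}^1\cosh(A)\,h(T)\,du,\\
\mathcal E(\alpha)&=\int_{-1}^1e^At\,\alpha(T)\,du=\int_{-1}^1t\sinh(A)\,\alpha(T)\,du .
\end{align*}
Write $|h|$ for the series with coefficients $|h_j|$. The integrals
$\int A^{2i}h\,du$ and $\int tA^{2i+1}\alpha\,du$ are power series in $Y$. They
are dominated, coefficient by coefficient, by
\[
Y^i(\cS|\alpha|)^{2i}\,\cS|h|\qquad\text{and}\qquad Y^{i+1}(\cS|\alpha|)^{2i+2}.
\]
Hence $\alpha\mapsto\cN_\alpha$ is analytic with values in the bounded operators
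from $\W$ to $\W'$, and $\cN_0=\cS$. Likewise $\mathcal E:\W\to\W'$ is analytic
and vanishes to second order at $0$. For $\alpha,h\in\W_n$, both
$\cN_\alpha h-\cS h$ and $\mathcal E(\alpha)$ lie in $\W'_{2n}$.

\emph{Step 2: the ballistic equation.} The first equation in \eqref{eq:local}
has a solution vanishing at both ends exactly when
\begin{equation}\label{eq:first}
\cN_\alpha\beta=U_\eps\,\cN_\alpha\alpha+\eps f(0)\mathcal E(\alpha).
\end{equation}
For small $\alpha\in\W_n$, the operator $\cN_\alpha:\W_n\to\W_n'$ is invertible.
So \eqref{eq:first} defines an analytic map
$\alpha\mapsto\beta(\alpha)\in\W_n$, with
\begin{equation}\label{eq:beta}
\beta(\alpha)=\cS^{-1}(U_\eps\cS\alpha)+O(\|\alpha\|^2).
\end{equation}

We claim that $\av{w_0}$ then belongs to $\W_n$ and is analytic in $\alpha$. Let
$\mathcal B$ be the space of expressions $H=H_0+tH_1$, where $H_0,H_1$ are
series $\sum h_{ij}T^iY^j$ with norm $\sum2^{i+j}|h_{ij}|$. Multiplication,
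using $t^2=Y-T$, is continuous on $\mathcal B$. The operator
\[
\mathcal KH=t\int_0^1H_0\big((1-u^2)Y+u^2T,Y\big)\,du-\frac12\int_0^TH_1(T',Y)\,dT'
\]
is bounded on $\mathcal B$, since $(1-u^2)Y+u^2T$ has norm $2$. At fixed $Y$ we
have $\partial_t\mathcal KH=H$, and the values of $\mathcal KH$ at
$t=\pm\sqrt Y$ are $\pm\frac12\int_{-\sqrt Y}^{\sqrt Y}H\,dt$. Thus
$A=\mathcal K\alpha$, and by \eqref{eq:first},
\[
w_0=e^{-A}\,\mathcal K\Big(e^A\big(\beta(\alpha)-\alpha(U_\eps+\eps f(0)t)\big)\Big).
\]
This is an analytic function of $\alpha$ with values in $\mathcal B$, and it
vanishes at $\alpha=0$. The angular integral at a fixed point of the disc is
\[
\av{H}(T)=\int_0^{2\pi}H_0(T,\cos^2\vartheta+T\sin^2\vartheta)\,d\vartheta .
\]
It is bounded from $\mathcal B$ to $\W$, since
$\cos^2\vartheta+T\sin^2\vartheta$ has norm at most $2$. Finally, integrate
\eqref{eq:local} from the nearer end of the chord. Along the way $T$ increases
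from $0$, so $|w_0|\le CT^n$. Hence $\av{w_0}\in\W_n$, as claimed.

\emph{Step 3: the scattering equation.} The second equation in
\eqref{eq:local} has a solution vanishing at both ends exactly when
\[
\cG(\alpha):=\cN_\alpha\big((m_\eps+\av{w_0})\alpha\big)-V_\eps\,\cN_\alpha\alpha=0 .
\]
The map $\cG$ is analytic near $0$ in $\W_n$, and
\[
D\cG(0)\alpha=\cS(m_\eps\alpha)-V_\eps\cS\alpha,\qquad
\cG(\alpha)-D\cG(0)\alpha\in\W'_{2n}\subset\W'_{n+2}.
\]
Put $d_\eps=-\eps^2m'(\eps^2)\ge c\eps^2$. By Lemma \ref{lem:back},
\[
m_\eps=m(\eps^2)+d_\eps T+O(\eps^4),\qquad
V_\eps=m(\eps^2)+\kappa d_\eps Y+O(\eps^4),
\]
with remainders in $\W_2$ and $\W_2'$. Therefore
\[
d_\eps^{-1}\cS^{-1}D\cG(0)=\mathcal D+O(\eps^2),\qquad
\mathcal DT^j=\Big(1-\kappa\frac{b_j}{b_{j+1}}\Big)T^{j+1},
\]
where the remainder is an operator from $\W_n$ to $\W_{n+2}$. The factor in
parentheses vanishes for $j=n$, increases strictly with $j$, and is less than
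$1$. So $\mathcal DT^n=0$, and $\mathcal D:\W_{n+1}\to\W_{n+2}$ is an
isomorphism.

It follows that $\cG$ takes values in $\W'_{n+2}$. For small $\eps$, $D\cG(0)$
maps $\W_{n+1}$ isomorphically onto $\W'_{n+2}$, and its kernel in $\W_n$ is
spanned by a series $\alpha^0\in T^n+\W_{n+1}$. With errors measured in $\W$,
\[
\alpha^0=T^n\big(1+O(\eps^2)\big),\qquad
\beta^0:=\cS^{-1}(U_\eps\cS\alpha^0)=T^n\big(U(0)+O(\eps^2)\big).
\]
Fix $\eps$ so small that both factors in parentheses are positive on $[0,1]$.

The implicit function theorem and \eqref{eq:beta} now give an analytic curve of
solutions of $\cG=0$, with
\[
\alpha_\eta=\eta\alpha^0+O(\eta^2),\qquad
\beta(\alpha_\eta)=\eta\beta^0+O(\eta^2)\qquad\text{in }\W_n .
\]
The coefficient of $T^n$ in $\alpha_\eta$ is $\eta$, so these solutions are
distinct. For small $\eta\ge0$ both functions are nonnegative on $[0,1]$. They
are holomorphic for $|T|<2$ and vanish to order $n=k+1$ at $T=0$. So their
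extensions by zero are $C^k$ functions of $x$. The resulting pairs $p_\eta$
satisfy $\A[p_\eta]=\A[p_0]$. Differentiating at $\eta=0$ shows that
$(\alpha^0,\beta^0)$ is a nonzero element of the kernel of $D\A[p_0]$.
\end{proof}

\end{document}
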